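\documentclass[11pt,reqno,a4paper]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\def\Id{\mathrm{Id}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\numberwithin{equation}{section}

\begin{document}

\title[Linearization by shadowing]
{Differentiable and H\"older Linearization under a Nonuniform Dichotomy: a Proof by Shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dragi\v cevi\'c, Zhang and Zhang proved that a differential equation whose linear part has a nonuniform strong exponential dichotomy and satisfies a spectral bound condition can be linearized by a conjugacy that is both differentiable at $0$ and H\"older continuous near $0$. We give a short, self-contained proof with the same range of H\"older exponents. Each linear solution is turned into a nonlinear one by finitely many applications of a shadowing lemma. The argument stays in continuous time and quotes no theorem on invariant manifolds, foliations or the linearization of contractions.
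\end{abstract}

\maketitle

{\footnotesize {\sc Keywords:} Nonautonomous linearization; nonuniform dichotomy; spectral bound; shadowing.

{\sc MSC:} 37C60; 37D25.}

\section{Introduction}

How regular can a change of variables be that makes a system linear near a hyperbolic equilibrium? The Hartman--Grobman theorem provides a homeomorphism, and Sternberg (\cite{St}) obtained a diffeomorphism under non-resonance conditions. Hartman (\cite{Ha}) showed that $C^{1,1}$ contractions of $\R^d$ are always $C^1$ linearizable, while resonant saddles need not be. Two weaker properties survive resonance: H\"older continuity (see \cite{Tan}) and differentiability at the equilibrium (\cite{GHR,ZLZ}). Van Strien (\cite{vS}) asserted that one conjugacy can have both, but a flaw in his argument was pointed out in \cite{Ray}.

Dragi\v cevi\'c, Zhang and Zhang (\cite{DZZ}) proved the assertion, and did so for a nonautonomous equation
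\begin{equation}\label{N}
x'=A(t)x+f(t,x)
\end{equation}
and its linear part
\begin{equation}\label{L}
y'=A(t)y,
\end{equation}
where $A$ and $f$ are continuous. Topological linearization in this setting goes back to Palmer (\cite{Pa}) and, for nonuniform dichotomies, to Barreira and Valls (\cite{BV}). The proof in \cite{DZZ} discretizes time and passes to a map of a sequence space. There it combines the invariant foliations of \cite{CHT}, their differentiability at $0$ from \cite{ZLZ}, a decoupling theorem from \cite{Tan} and the $C^{1,\beta}$ linearization of contractions from \cite{ZZJ}. We know of no other proof. The recent extension to general growth rates in \cite{BDZ} is deduced from \cite{DZZ}, and the partially hyperbolic result of \cite{LXZZ} builds on \cite{ZLZ}.

Our strategy is to construct a bijection between the entire solutions of \eqref{L} and those of \eqref{N}. A decaying solution of \eqref{L} is a sum of spectral components. We add them one at a time, the slowest first, and after each addition we replace the sum by the unique solution of \eqref{N} that shadows it at a suitable exponential rate. The spectral bound condition is what allows this. The growing part is treated by reversing time, and one more shadowing joins the two parts. No step refers to an origin of time, so the result is automatically a conjugacy. A single symmetric inequality then gives H\"older continuity of both the conjugacy and its inverse.

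Several ingredients are classical. Lemma~\ref{split} follows an argument of Mather (\cite{Ma}), and Lemma~\ref{perron} is the Lyapunov--Perron method (see \cite{Co}). Separating the stable and unstable parts of a solution by their asymptotics is the decoupling of \cite{KP,AW}, which we write as Smale's bracket. Induction over spectral bands is Hartman's idea (\cite{Ha}; see also \cite{Ab,RS,ZZJ}), and Chicone and Swanson (\cite{CS}) treated autonomous flows without discretizing. The interpolations behind \eqref{q1} and \eqref{q2} are those of \cite{ZLZ} and \cite{DZZ}. What we contribute is the construction in Section~4, which replaces the smooth linearization of contractions by one Lipschitz estimate, and the symmetric treatment in Section~3, which needs no change of coordinates.

Section~2 contains the linear estimates. In Section~3 we state the theorem and prove it, apart from a lemma on decaying solutions that is proved in Section~4. Section~5 concerns Banach spaces.

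\section{Dichotomies, spectrum and shadowing}

Let $T(t,s)$ be the evolution operator of \eqref{L} on $\R^d$. The equation has a \emph{nonuniform strong exponential dichotomy} if there are projections $P(t)=T(t,s)P(s)T(s,t)$ and constants $M>0$, $0<\lambda\le\bar\lambda$, $\epsilon\ge0$ for which $\|T(t,s)P(s)\|$ (when $t\ge s$) and $\|T(t,s)(\Id-P(s))\|$ (when $t\le s$) are at most $Me^{-\lambda|t-s|+\epsilon|s|}$, and $\|T(t,s)\|\le Me^{\bar\lambda|t-s|+\epsilon|s|}$ for all $t,s$.

The spectrum is defined in \cite[Section 2]{DZZ} as follows. One fixes norms $\|\cdot\|_t$ in which the dichotomy is uniform. They satisfy
\begin{equation}\label{norms}
\|x\|\le\|x\|_t\le C_0e^{2\epsilon|t|}\|x\|,\qquad
\|T(t,s)x\|_t\le C_0e^{\bar\lambda|t-s|}\|x\|_s .
\end{equation}
(There the first exponent is written $\epsilon|t|$; allowing $2\epsilon|t|$ costs nothing.) On the space $Y_\infty$ of sequences $\mathbf x=(x_n)_{n\in\Z}$ with $\|\mathbf x\|:=\sup_n\|x_n\|_n<\infty$, put $(\mathbb A\mathbf x)_n:=T(n,n-1)x_{n-1}$. Then
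\begin{equation}\label{spec}
\sigma(\mathbb A)=\bigcup_{i=1}^r\{z\in\mathbb C:a_i\le|z|\le b_i\},
\end{equation}
where $0<a_1\le b_1<\dots<a_k\le b_k<1<a_{k+1}\le b_{k+1}<\dots<a_r\le b_r$. These facts only give meaning to the numbers $a_i,b_i$ in the theorem. We take \eqref{norms} and \eqref{spec} as our hypotheses on \eqref{L}.

\begin{lemma}\label{split}
There are complementary projections $P_1(t),\dots,P_r(t)$ with $T(t,s)P_i(s)=P_i(t)T(t,s)$ such that, for any $\mu<\ln a_i$ and $\beta>\ln b_i$ and some $C=C(\mu,\beta)$,
\[
\|T(t,s)P_i(s)x\|_t\le
\begin{cases}Ce^{\beta(t-s)}\|x\|_s,&t\ge s,\\ Ce^{\mu(t-s)}\|x\|_s,&t\le s.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\mathbb P_i$ be the Riesz projection of the $i$th annulus. It is real, and by the spectral radius formula its range consists of those $\mathbf x$ for which
\[
\limsup_{n\to\infty}\|\mathbb A^n\mathbf x\|^{1/n}\le b_i,\qquad
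\limsup_{n\to\infty}\|\mathbb A^{-n}\mathbf x\|^{1/n}\le 1/a_i .
\]
The operator that erases all entries except the $m$th preserves these conditions, so it commutes with every $\mathbb P_i$. Hence $(\mathbb P_i\mathbf x)_m=P_i(m)x_m$ for some projections $P_i(m)$. Since $\mathbb P_i$ commutes with $\mathbb A$, the formula $P_i(t):=T(t,0)P_i(0)T(0,t)$ extends them to real $t$. The spectral radius formula gives the estimates at integer times, and \eqref{norms} gives them at all times.
\end{proof}

From now on $P:=P_1+\dots+P_k$ and $Q:=\Id-P$. A \emph{gap} is a component of $\R\setminus\bigcup_i[\ln a_i,\ln b_i]$, and the \emph{central gap} is $(\ln b_k,\ln a_{k+1})$. For a function $w$ of time we write $|w(t)|:=\|w(t)\|_t$, and boundedness always refers to these norms. The notation $w=O(e^{\gamma t})$ means that $e^{-\gamma t}|w(t)|$ is bounded on the \emph{whole} line.

\begin{lemma}\label{perron}
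Each assertion below holds for all $c\ge0$ and $0\le\theta\le1/K$, where $K\ge1$ depends only on the exponents in that assertion and the constants of Lemma~{\rm\ref{split}}.
\begin{itemize}
\item[(a)] Let $\gamma,\gamma'$ lie in the same gap. If $w=O(e^{\gamma't})$ is continuous and piecewise $C^1$, and $|w'-Aw|\le\theta|w|+ce^{\gamma t}$, then $|w|\le Kce^{\gamma t}$.
\item[(b)] {\rm(Shadowing.)} Let $\gamma$ lie in a gap and let $f(t,\cdot)$ be $\theta$-Lipschitz for $\|\cdot\|_t$. If $z$ is $C^1$ and its \emph{defect} $z'-Az-f(t,z)$ has norm at most $ce^{\gamma t}$, then exactly one solution $x$ of \eqref{N} satisfies $x-z=O(e^{\gamma t})$. Moreover, $|x-z|\le Kce^{\gamma t}$.
\item[(c)] Let $\gamma$ lie in the central gap. If $q$ is $C^1$ and bounded on $[0,\infty)$, and $|q'-Aq|\le\theta|q|+ce^{\gamma t}$ there, then
\[
|Qq(0)|\le K(\theta|q(0)|+c),\qquad |q(t)|\le K(|Pq(0)|+c)e^{\gamma t}\quad(t\ge0).
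\]
\item[(d)] Let $\Lambda>\ln b_r$. If $q$ is $C^1$ and $|q'-Aq|\le\theta|q|$ on $[0,\infty)$, then $|q(t)|\le Ke^{\Lambda t}|q(0)|$ for $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Pi$ be the sum of the $P_i$ whose intervals lie to the left of the gap, and put
\[
(\Gamma g)(t):=\int_{-\infty}^tT(t,s)\Pi(s)g(s)\,ds-\int_t^\infty T(t,s)(\Id-\Pi(s))g(s)\,ds .
\]
Let $\omega:=ce^{\gamma t}+c'e^{\gamma't}$ with $c'>0$. By Lemma~\ref{split} there is a $K$, independent of $c,c'$, such that $|g|\le\omega$ implies $|\Gamma g|\le\frac K2\omega$. By the same lemma, no nonzero solution of \eqref{L} is bounded by a multiple of $\omega$. Hence $w=\Gamma(w'-Aw)$. The finite number $N:=\sup|w|/\omega$ therefore satisfies $N\le\frac K2(\theta N+1)$, so $N\le K$. Now let $c'\to0$.

(b) Let $g$ be the defect. A function $w=O(e^{\gamma t})$ makes $z+w$ a solution if and only if $w=\Gamma\big(f(\cdot,z+w)-f(\cdot,z)-g\big)$. The right side is a contraction of the Banach space of continuous functions that are $O(e^{\gamma t})$. The estimate follows from (a).

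(c) Put $w(t):=q(t)-T(t,0)Pq(0)$ for $t\ge0$ and $w(t):=T(t,0)Qq(0)$ for $t\le0$. This function is continuous and bounded, and
\[
|w'-Aw|\le\theta|w|+(C\theta|Pq(0)|+c)e^{\gamma t}.
\]
Apply (a) with $\gamma'=0$ and enlarge $K$.

(d) Take $\kappa>0$ with $\Lambda-\kappa>\ln b_r$. By Lemma~\ref{split} and variation of constants, $N:=\sup_{0\le t\le\tau}e^{-\Lambda t}|q(t)|$ satisfies $N\le C|q(0)|+C\theta N/\kappa$ for every $\tau>0$.
\end{proof}

\section{The linearization theorem}

Let $f(t,\cdot)$ be $C^1$ and suppose that, for all $t,x,y$,
\begin{equation}\label{F}
\begin{gathered}
f(t,0)=0,\qquad D_xf(t,0)=0,\qquad \|D_xf(t,x)\|\le\eta e^{-3\epsilon|t|},\\
\|D_xf(t,x)-D_xf(t,y)\|\le Be^{-4\epsilon|t|}\|x-y\|.
\end{gathered}
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{DZZ}}]\label{main}
Assume \eqref{norms}, \eqref{spec} and the spectral bound condition
\begin{equation}\label{bound}
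b_i/a_i<b_k^{-1}\quad(i\le k),\qquad b_j/a_j<a_{k+1}\quad(j>k).
\end{equation}
Let $\alpha\in(0,1]$ satisfy
\begin{equation}\label{alpha}
\alpha<\min\Big\{\frac{\ln a_{k+1}-\ln b_k}{\ln b_r},\ \frac{\ln a_{k+1}-\ln b_k}{\ln a_1^{-1}}\Big\},
\end{equation}
and let \eqref{F} hold with some $B>0$ and with $\eta$ sufficiently small in terms of $\alpha$ and \eqref{L}. Then there are continuous maps $H,G\colon\R\times\R^d\to\R^d$ and constants $\tilde\rho,\tilde C>0$ and $\varrho\in(0,1)$, independent of $\alpha$, with the following properties, where $V_t:=\{x:\|x\|\le\tilde\rho e^{-2\epsilon|t|}\}$.
\begin{itemize}
\item[\bf(A1)] $H(t,x)-x$ and $G(t,x)-x$ are $e^{(3+\varrho)\epsilon|t|}o(\|x\|^{1+\varrho})$ as $x\to0$. More precisely, on $V_t$ their norms are at most $\tilde Ce^{(3+\varrho)\epsilon|t|}\|x\|^{1+2\varrho}$.
\item[\bf(A2)] On $V_t$, both $H(t,\cdot)$ and $G(t,\cdot)$ are $\alpha$-H\"older with constant $\tilde Ce^{(2+\alpha)\epsilon|t|}$.
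\item[\bf(A3)] $H(t,\cdot)$ and $G(t,\cdot)$ are mutually inverse on $\R^d$.
\item[\bf(A4)] $H(t,x(t))$ solves \eqref{L} whenever $x$ solves \eqref{N}.
\item[\bf(A5)] $G(t,y(t))$ solves \eqref{N} whenever $y$ solves \eqref{L}.
\end{itemize}
\end{theorem}

The restriction $\alpha\le1$ is tacit in \cite{DZZ}. The bound in \eqref{alpha} can exceed $1$, but a map that is H\"older on a ball with exponent greater than $1$ is constant there. The Lipschitz case $\alpha=1$ is included whenever \eqref{alpha} allows it.

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
\emph{Step 1: normalization.}
By \eqref{norms} and \eqref{F}, in the norm $\|\cdot\|_t$ the derivative $D_xf(t,\cdot)$ is bounded by $C_0\eta$ and is $C_0B$-Lipschitz. We rename $C_0\eta$ as $\eta$ and assume $2\eta\le1$. After a dilation of $\R^d$, which does not affect $\eta$, we may take $C_0B=1$. Put
\[
m(s):=\min\{2\eta,s\},\qquad\text{so that}\qquad m(s)\le(2\eta)^{1-\tau}s^\tau\quad(0<\tau\le1).
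\]
We suppress $t$ in $f$. Then $f$ is $\eta$-Lipschitz, and the mean value inequality gives
\begin{gather}
|f(u)-f(v)|\le|u-v|\,m(\max\{|u|,|v|\}),\label{f1}\\
|f(u+p)-f(u)-f(v+p)+f(v)|\le\min\{|p|\,m(|u-v|),\ |u-v|\,m(|p|)\}.\label{f2}
\end{gather}

These estimates and those of Lemma~\ref{split} are unchanged when the origin of time is moved. Reversing time preserves them too, together with \eqref{bound} and \eqref{alpha}, and exchanges $P$ and $Q$. We use both symmetries freely.

Lemma~\ref{perron} will be applied with finitely many exponents, and we take $\eta$ small enough for all of them. Constants $C$ depend only on \eqref{L}, and constants $C_\alpha$ depend also on $\alpha$. When the same construction is applied to two solutions, the objects belonging to the second carry a bar, and $\Delta w:=w-\bar w$.

\emph{Step 2: the conjugacy.}
Let $\cL$ and $\cN$ be the sets of solutions of \eqref{L} and \eqref{N}. All solutions are defined on $\R$, and we topologize both sets by the value at any one time. Let $\cL^s:=P\cL$ and $\cL^u:=Q\cL$. Let $\cN^s$ and $\cN^u$ consist of the solutions of \eqref{N} that are bounded on $[0,\infty)$ and on $(-\infty,0]$, respectively.

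For $u,v\in\cN$ there is exactly one solution $\langle u,v\rangle\in\cN$ that stays at bounded distance from $u$ on $(-\infty,0]$ and from $v$ on $[0,\infty)$, and
\begin{equation}\label{bracket}
|\langle u,v\rangle(0)|\le C(|u(0)|+|v(0)|).
\end{equation}
Indeed, fix a smooth $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The defect of $(1-\chi)u+\chi v$ vanishes outside $[0,1]$, and by Lemma~\ref{perron}(d) it is at most $C(|u(0)|+|v(0)|)$. So Lemma~\ref{perron}(b) applies with $\gamma=0$.

For $x\in\cN$ put $x^s:=\langle x,0\rangle$ and $x^u:=\langle0,x\rangle$. By uniqueness, $x\mapsto(x^s,x^u)$ is a bijection from $\cN$ onto $\cN^s\times\cN^u$ whose inverse is $\langle\cdot,\cdot\rangle$. The two factors are handled by the following lemma, whose proof is given in Section~4.

\begin{lemma}\label{stable}
There are constants $\nu,\rho_0>0$, depending only on \eqref{L}, and a homeomorphism $S\colon\cL^s\to\cN^s$, independent of the origin of time and with $S0=0$, such that
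\begin{align}
|\Delta(Sy-y)(0)|&\le C\rho^\nu|\Delta y(0)|&&\text{if }|y(0)|,|\bar y(0)|\le\rho\le1,\label{S1}\\
|y(0)|&\le C|Sy(0)|&&\text{if }|Sy(0)|\le\rho_0.\label{S2}
\end{align}
\end{lemma}

Reversing time gives $U\colon\cL^u\to\cN^u$ with the same properties. Thus
\[
\Phi y:=\langle S(Py),U(Qy)\rangle
\]
is a bijection from $\cL$ onto $\cN$ that does not depend on the origin of time. Define $G$ and $H$ by
\[
G(t,y(t)):=(\Phi y)(t),\qquad H(t,(\Phi y)(t)):=y(t)\qquad(y\in\cL).
\]
Then {\bf(A3)}--{\bf(A5)} hold, and it suffices to prove estimates at time $0$.

\emph{Step 3: two estimates for $x-x^u$.}
Let $x,\bar x\in\cN$ be arbitrary and put $q:=x-x^u$. Then $q$ is bounded on $[0,\infty)$ and $q'-Aq=f(x)-f(x^u)$. Also $|x^u(0)|\le C|x(0)|$ by \eqref{bracket}. For $\beta\in(\ln b_k,0)$ and $\Lambda>\ln b_r$, parts (c) and (d) of Lemma~\ref{perron} give a constant $K=K(\beta,\Lambda)$ such that, for $t\ge0$,
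\begin{equation}\label{rates}
|q(t)|\le Ke^{\beta t}|x(0)|,\qquad
|u(t)-v(t)|\le Ke^{\Lambda t}|u(0)-v(0)|\quad(u,v\in\cN).
\end{equation}

First fix $\beta,\Lambda$ independently of $\alpha$, and decrease $\nu$ so that $\nu\le\frac12$ and $\beta+\nu\Lambda\le0$. By \eqref{f1}, \eqref{rates} and $m(s)\le s^\nu$, we have $|q'-Aq|\le C|x(0)|^{1+\nu}$ for $t\ge0$. Lemma~\ref{perron}(c) with $\theta=\gamma=0$ yields
\begin{equation}\label{q1}
|Qq(0)|\le C|x(0)|^{1+\nu}.
\end{equation}

Next use \eqref{alpha} to choose $\beta,\Lambda$ so that $\gamma:=\beta+\alpha\Lambda$ lies in the central gap. We can write $q'-Aq$ either as $f(x^u+q)-f(x^u)$ or as $f(x)-f(x-q)$. In each form, replace $q$ by $\bar q$ and then apply \eqref{f2}. The two results together give
\[
|\Delta q'-A\Delta q|\le\eta|\Delta q|+|\bar q|\,m\big(\min\{|\Delta x|,|\Delta x^u|\}\big).
\]
By \eqref{rates}, for $t\ge0$ the last term is at most
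\[
C_\alpha\eta^{1-\alpha}|\bar x(0)|\min\{|\Delta x(0)|,|\Delta x^u(0)|\}^\alpha e^{\gamma t}.
\]
Hence Lemma~\ref{perron}(c) yields
\begin{equation}\label{q2}
|Q\Delta q(0)|\le C_\alpha\eta|\Delta q(0)|+C|\bar x(0)|\min\{|\Delta x(0)|,|\Delta x^u(0)|\}^\alpha .
\end{equation}
The last constant arises in the form $C_\alpha\eta^{1-\alpha}$. For $\alpha<1$ we make it at most $1$ by taking $\eta$ small, and for $\alpha=1$ it is one fixed number. So it is indeed bounded independently of $\alpha$.

\emph{Step 4: proof of {\bf(A1)} and {\bf(A2)}.}
Let $x=\Phi y$ and $\bar x=\Phi\bar y$, where $|y(0)|,|\bar y(0)|\le\rho$ and $\rho\le\frac12$ is small. Write $\delta_x:=|\Delta x(0)|$ and $\delta_y:=|\Delta y(0)|$. By \eqref{S1} and \eqref{bracket},
\[
|x(0)|\le C|y(0)|,\qquad|\bar x(0)|\le C\rho,\qquad|\Delta x^u(0)|\le C\delta_y .
\]
Since $x^u=U(Qy)$, we have
\[
Q(x-y)=Qq+Q\big(U(Qy)-Qy\big).
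\]
Estimate the first term by \eqref{q1} and \eqref{q2}, and the second by \eqref{S1} for $U$. Reversing time gives the same bounds for $P(x-y)$. Adding them, we obtain
\begin{gather}
|x(0)-y(0)|\le C|y(0)|^{1+\nu},\label{tangent}\\
|\Delta x(0)-\Delta y(0)|\le(C_\alpha\eta+C\rho^\nu)(\delta_x+\delta_y)+C\min\{\delta_x,\delta_y\}^\alpha.\label{sym}
\end{gather}
Fix $\rho$ with $C\rho^\nu\le\frac16$, and require $C_\alpha\eta\le\frac16$. The left side of \eqref{sym} is at least $|\delta_x-\delta_y|$, and $\delta_y\le1$. Therefore
\begin{equation}\label{holder}
\max\{\delta_x,\delta_y\}\le C\min\{\delta_x,\delta_y\}^\alpha .
\end{equation}

If instead $|x(0)|$ is small, then $|y(0)|\le C|x(0)|$ by \eqref{bracket} and \eqref{S2}, so \eqref{tangent} and \eqref{holder} apply again. Thus there is a $\rho_1>0$, independent of $\alpha$, such that both $F=G(t,\cdot)$ and $F=H(t,\cdot)$ satisfy
\[
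\|F(\xi)-\xi\|_t\le C\|\xi\|_t^{1+\nu},\qquad\|F(\xi)-F(\bar\xi)\|_t\le C\|\xi-\bar\xi\|_t^\alpha
\]
for $\|\xi\|_t,\|\bar\xi\|_t\le\rho_1$. Take $\tilde\rho:=\rho_1/C_0$ and $\varrho:=\nu/2$. Since $2(1+\nu)\le3+\varrho$ and $2\alpha\le2+\alpha$, \eqref{norms} turns these inequalities into {\bf(A1)} and {\bf(A2)}. Undoing the dilation of Step~1 changes $\tilde\rho$ and $\tilde C$ by factors controlled independently of $\alpha$.

\emph{Step 5: continuity away from $0$.}
By Lemma~\ref{stable} it is enough to show that $x\mapsto(x^s,x^u)$ is a homeomorphism. Fix $\bar x$. If $\Delta x^s(0),\Delta x^u(0)\to0$, then \eqref{q2} and its time reversal give $|\Delta x(0)|\le C_\alpha\eta|\Delta x(0)|+o(1)$, so $\Delta x(0)\to0$. Conversely, let $\Delta x(0)\to0$. Then \eqref{q2} gives $|Q\Delta x^u(0)|\le C_\alpha\eta|\Delta x^u(0)|+o(1)$, while the time reversal of Lemma~\ref{perron}(c) gives $|P\Delta x^u(0)|\le C\eta|\Delta x^u(0)|$. Hence $\Delta x^u(0)\to0$, and likewise $\Delta x^s(0)\to0$.
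\end{proof}

Van Strien's assertion for flows follows directly, without the averaging over time used in \cite{DZZ}.

\begin{theorem}
Let the eigenvalues of a constant matrix $A$ have real parts $\lambda_1\le\dots\le\lambda_p<0<\lambda_{p+1}\le\dots\le\lambda_d$. Let $f$ be $C^{1,1}$ near $0$ with $f(0)=0$ and $Df(0)=0$, and let $\alpha\in(0,1]$ satisfy
\[
\alpha<(\lambda_{p+1}-\lambda_p)/\max\{\lambda_d,-\lambda_1\}.
\]
Then near $0$ the flow of $x'=Ax+f(x)$ is conjugate to $e^{At}$ by a homeomorphism which, like its inverse, is $\alpha$-H\"older and of the form $x+o(\|x\|^{1+\varrho})$ for some $\varrho>0$.
\end{theorem}

\begin{proof}
A cut-off gives \eqref{F} with $\epsilon=0$ and $\eta$ as small as we wish. We used \eqref{spec} only through Lemma~\ref{split}. Here that lemma holds with constant norms, the numbers $\ln a_i=\ln b_i$ being the distinct real parts, so \eqref{bound} is automatic. The map $\Phi$ commutes with translations of time, and hence $H(t,\cdot)$ does not depend on $t$.
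\end{proof}

\section{Proof of Lemma \ref{stable}}

Condition \eqref{bound} says that $\ln b_i+\ln b_k<\ln a_i$ for $i\le k$. So we can choose $\gamma_i$ slightly below $\ln a_i$ and $\beta_i$ slightly above $\ln b_i$ such that
\begin{equation}\label{exps}
\gamma_1<\beta_1<\gamma_2<\dots<\gamma_k<\beta_k<0,\qquad\beta_i+\beta_k\le\gamma_i .
\end{equation}
Each $\gamma_i$ lies in a gap. Take $\nu\in(0,1)$ so small that $\mu_i:=(1-\nu)\gamma_i<\ln a_i$ for all $i\le k$, and note that $\gamma_i<\mu_i<\beta_i$. By Lemma~\ref{split}, the components $y_i:=P_iy$ of $y\in\cL^s$ satisfy
\begin{equation}\label{yi}
|y_i(t)|\le C|y(0)|e^{\beta_it}\quad(t\ge0),\qquad|y_i(t)|\le C|y(0)|e^{\mu_it}\quad(t\le0).
\end{equation}

\emph{Construction.}
Starting from $x_{k+1}:=0$, we define solutions $x_k,\dots,x_1$ of \eqref{N} by
\begin{equation}\label{xi}
x_i=x_{i+1}+y_i+w_i,\qquad w_i=O(e^{\gamma_it}).
\end{equation}
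Suppose that $x_{i+1}=\sum_{j>i}(y_j+w_j)$ has been defined. For $t\ge0$ it is bounded by a multiple of $e^{\beta_kt}$. By \eqref{f1}, the defect of $x_{i+1}+y_i$ satisfies
\[
|f(x_{i+1})-f(x_{i+1}+y_i)|\le|y_i|\,m(|x_{i+1}|+|y_i|).
\]
This is bounded by a multiple of $e^{(\beta_i+\beta_k)t}$ for $t\ge0$ and of $e^{\mu_it}$ for $t\le0$. By \eqref{exps} it is $O(e^{\gamma_it})$, so Lemma~\ref{perron}(b) gives exactly one $x_i$ satisfying \eqref{xi}. Put
\[
Sy:=x_1=y+w_1+\dots+w_k\in\cN^s .
\]
Condition \eqref{xi} does not involve the origin of time, and all $w_i$ vanish when $y=0$.

\emph{Proof of \eqref{S1}.}
Let $|y(0)|,|\bar y(0)|\le\rho\le1$ and $\delta:=|\Delta y(0)|$. We show by downward induction on $i$ that
\begin{equation}\label{wi}
|\Delta w_i(t)|\le C\rho^\nu\delta\,e^{\gamma_it}\qquad(t\in\R).
\end{equation}
Summing at $t=0$ then gives \eqref{S1}. For each $i$ we treat the case $\bar y=0$ first and the general case afterwards. In both we may therefore use $|\bar w_i|\le C\rho e^{\gamma_it}$: it is trivial in the first case, and in the second it follows from the first.

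We have $w_i'-Aw_i=f(x_{i+1}+y_i+w_i)-f(x_{i+1})$. Replace $w_i$, $y_i$ and $x_{i+1}$ by their barred versions, in this order. By \eqref{f1} and \eqref{f2},
\begin{equation}\label{key}
|\Delta w_i'-A\Delta w_i|\le\eta|\Delta w_i|+|\Delta y_i|\,m(R_i)+|\Delta x_{i+1}|\,m(|\bar y_i+\bar w_i|),
\end{equation}
where $R_i:=|x_{i+1}|+|y_i|+|\bar y_i|+|\bar w_i|$. Estimate \eqref{yi} and the induction hypothesis give the following bounds, up to a factor $C$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
&|\Delta y_i|&R_i&|\Delta x_{i+1}|&|\bar y_i+\bar w_i|\\\hline
t\ge0&\delta e^{\beta_it}&\rho e^{\beta_kt}&\delta e^{\beta_kt}&\rho e^{\beta_it}\\
t\le0&\delta e^{\mu_it}&\rho e^{\gamma_it}&\delta e^{\mu_it}&\rho e^{\gamma_it}
\end{array}
\]
For $t\ge0$ we use $m(s)\le s$, which bounds the last two terms of \eqref{key} by $C\rho\delta e^{(\beta_i+\beta_k)t}$. For $t\le0$ we use $m(s)\le s^\nu$, which bounds them by $C\rho^\nu\delta e^{(\mu_i+\nu\gamma_i)t}$. Since $\beta_i+\beta_k\le\gamma_i$ and $\mu_i+\nu\gamma_i=\gamma_i$, both bounds are at most $C\rho^\nu\delta e^{\gamma_it}$. Now Lemma~\ref{perron}(a) gives \eqref{wi}.

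\emph{Invertibility.}
Apply Lemma~\ref{perron}(c), with $c=0$ and $\gamma<0$, to the difference of two elements of $\cN^s$. It shows that every $x\in\cN^s$ satisfies $|x(t)|\to0$ as $t\to\infty$, and that $x$ is determined by $Px(\tau)$ for any one $\tau$.

By \eqref{S1} there is a $\rho_2\in(0,1]$ such that, for every $\tau$, the map $y(\tau)\mapsto P(Sy-y)(\tau)$ is $\frac12$-Lipschitz on the ball $|y(\tau)|\le\rho_2$ in the range of $P(\tau)$. It vanishes at $0$. Let $x\in\cN^s$ satisfy $|Px(\tau)|\le\rho_2/2$. By the contraction principle, exactly one $y$ in that ball satisfies $PSy(\tau)=Px(\tau)$, that is, $Sy=x$. For two such pairs,
\begin{equation}\label{inv}
|\Delta y(\tau)|\le2|P\Delta x(\tau)|.
\end{equation}
All elements of $\cL^s$ and $\cN^s$ tend to $0$. Taking $\tau$ large therefore shows that $S$ is surjective and injective and, by \eqref{S1} and \eqref{inv}, that $S$ and $S^{-1}$ are continuous. Taking $\tau=0$ and $\bar x=0$ in \eqref{inv} gives \eqref{S2}. \qed

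\section{Equations in Banach spaces}

We have used neither compactness nor finite dimension. Let $X$ be a Banach space and let $A(t)$ be a norm-continuous family of bounded operators on $X$. If \eqref{norms} and \eqref{spec} hold, then Theorem~\ref{main} and its proof are valid with $X$ in place of $\R^d$. This recovers the extension in \cite[Section 5]{DZZ}, where \eqref{spec} is likewise an assumption.

\begin{thebibliography}{99}

\bibitem{Ab} B. Abbaci, On a theorem of Philip Hartman, \emph{C. R. Math. Acad. Sci. Paris} 339 (2004), 781--786.

\bibitem{AW} B. Aulbach and T. Wanner, The Hartman--Grobman theorem for Carath\'eodory-type differential equations in Banach spaces, \emph{Nonlinear Anal.} 40 (2000), 91--104.

\bibitem{BDZ} L. Backes, D. Dragi\v cevi\'c and W. M. Zhang, Smooth linearization of nonautonomous dynamics under general dichotomic behaviour, arXiv:2605.04184.

\bibitem{BV} L. Barreira and C. Valls, A Grobman--Hartman theorem for nonuniformly hyperbolic dynamics, \emph{J. Differential Equations} 228 (2006), 285--310.

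\bibitem{CHT} X.-Y. Chen, J. K. Hale and B. Tan, Invariant foliations for $C^1$ semigroups in Banach spaces, \emph{J. Differential Equations} 139 (1997), 283--318.

\bibitem{CS} C. Chicone and R. Swanson, Linearization via the Lie derivative, \emph{Electron. J. Differential Equations}, Monograph 02, 2000.

\bibitem{Co} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem{DZZ} D. Dragi\v cevi\'c, W. N. Zhang and W. M. Zhang, Smooth linearization of nonautonomous differential equations with a nonuniform dichotomy, \emph{Proc. Lond. Math. Soc.} 121 (2020), 32--50; arXiv:1902.06339.

\bibitem{GHR} M. Guysinsky, B. Hasselblatt and V. Rayskin, Differentiability of the Hartman--Grobman linearization, \emph{Discrete Contin. Dyn. Syst.} 9 (2003), 979--984.

\bibitem{Ha} P. Hartman, On local homeomorphisms of Euclidean spaces, \emph{Bol. Soc. Mat. Mexicana} 5 (1960), 220--241.

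\bibitem{KP} U. Kirchgraber and K. J. Palmer, \emph{Geometry in the Neighborhood of Invariant Manifolds of Maps and Flows and Linearization}, Longman, 1990.

\bibitem{LXZZ} W. Lu, Y. Xia, W. N. Zhang and W. M. Zhang, Differentiable normal linearization of partially hyperbolic dynamical systems, arXiv:2603.07063.

\bibitem{Ma} J. N. Mather, Characterization of Anosov diffeomorphisms, \emph{Indag. Math.} 30 (1968), 479--483.

\bibitem{Pa} K. J. Palmer, A generalization of Hartman's linearization theorem, \emph{J. Math. Anal. Appl.} 41 (1973), 753--758.

\bibitem{Ray} V. Rayskin, $\alpha$-H\"older linearization, \emph{J. Differential Equations} 147 (1998), 271--284.

\bibitem{RS} H. M. Rodrigues and J. Sol\`a-Morales, Linearization of class $C^1$ for contractions on Banach spaces, \emph{J. Differential Equations} 201 (2004), 351--382.

\bibitem{St} S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space, II, \emph{Amer. J. Math.} 80 (1958), 623--631.

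\bibitem{vS} S. van Strien, Smooth linearization of hyperbolic fixed points without resonance conditions, \emph{J. Differential Equations} 85 (1990), 66--90.

\bibitem{Tan} B. Tan, $\sigma$-H\"older continuous linearization near hyperbolic fixed points in $\R^n$, \emph{J. Differential Equations} 162 (2000), 251--269.

\bibitem{ZLZ} W. M. Zhang, K. Lu and W. N. Zhang, Differentiability of the conjugacy in the Hartman--Grobman theorem, \emph{Trans. Amer. Math. Soc.} 369 (2017), 4995--5030.

\bibitem{ZZJ} W. M. Zhang, W. N. Zhang and W. Jarczyk, Sharp regularity of linearization for $C^{1,1}$ hyperbolic diffeomorphisms, \emph{Math. Ann.} 358 (2014), 69--113.

\end{thebibliography}

\end{document}
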